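\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Two commutator generators in every genus at least three]
{Two commutators generate the mapping class group in every genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two commutators generate the mapping class group of an orientable surface of genus at least three, either closed or with one boundary component. In the closed case the two generators can be chosen to be iterated commutators of every shape at once. For any nontrivial word $w$, two conjugate values of $w$ generate the mapping class group of every closed surface of large enough genus.
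\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_g$ be the closed connected oriented surface of genus $g$, and let $\Sigma_g^1$ be the complement of an open disk in it. For $g\geq 3$ their mapping class groups are perfect \cite{Powell, FM}, so one can ask how few commutators generate them. Baykur and Korkmaz \cite{BK} showed that $\Mod(\Sigma_g)$ needs only two when $g\geq 5$, and at most three when $g=3,4$. We settle the two remaining genera, and also allow a boundary:

\begin{theorem}\label{thm:main}
For every $g\geq 3$, each of the groups $\Mod(\Sigma_g)$ and $\Mod(\Sigma_g^1)$ is generated by two commutators.
\end{theorem}

Neither the number nor the range can be improved, as these groups are not cyclic, and are not perfect for $g=1,2$. The mapping class group of the once-punctured surface is a quotient of $\Mod(\Sigma_g^1)$, while with more punctures it maps onto a nontrivial symmetric group. Thus the mapping class group of $\Sigma_g$ with any finite number of punctures is generated by two commutators if and only if it is perfect.

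In the closed case much more can be required of the generators. \emph{Outer commutator words} are defined recursively: a variable is one, and so is $[u,v]$ whenever $u$ and $v$ are outer commutator words in disjoint sets of variables. Examples are $[[x_1,x_2],x_3]$ and $[[x_1,x_2],[x_3,x_4]]$, and all the other words defining the lower central and derived series. A \emph{value} of a word in a group is the result of substituting group elements for its variables.

\begin{theorem}\label{thm:outer}
For every $g\geq 3$, the group $\Mod(\Sigma_g)$ is generated by two elements, each of which is a value of every outer commutator word.
\end{theorem}

For arbitrary words the range of genera has to depend on the word: if $N$ is the order of $\Sp(2g,\Z/2)$, the values of $x^N$ lie in a proper subgroup of $\Mod(\Sigma_g)$. Once this dependence is allowed, every word works.

\begin{theorem}\label{thm:words}
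For every nontrivial word $w$ in a free group there is a number $g_w$ such that, for all $g\geq g_w$, the group $\Mod(\Sigma_g)$ is generated by two conjugate values of $w$ of finite order.
\end{theorem}

All three statements pass to quotients, so the action on homology gives:

\begin{corollary}
For every $g\geq 3$, the group $\Sp(2g,\Z)$ is generated by two commutators. Theorems~\ref{thm:outer} and~\ref{thm:words} hold for $\Sp(2g,\Z)$ as well.
\end{corollary}

Generating pairs for $\Mod(\Sigma_g)$ and $\Mod(\Sigma_g^1)$ were first found by Wajnryb \cite{Wajnryb}, and Korkmaz \cite{Korkmaz} showed that one generator can be a Dehn twist; see \cite{APY} for a survey of later work. Yildiz \cite{Yildiz} generated $\Mod(\Sigma_g)$ by two elements of order $g$ for $g\geq 6$, and Lanier \cite{Lanier} by three elements of a fixed order $k\geq 6$ for large $g$. A by-product of our proof of Theorem~\ref{thm:words} is that two conjugate elements of order $k$ suffice when $k\geq 14$ and $g\geq k^2-k+2$ (Theorem~\ref{thm:wedge}). We have not tried to optimize these bounds or $g_w$.

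As in \cite{BK}, our generators for Theorem~\ref{thm:main} come from a rotation and a product of disjoint Dehn twists. In genus three and four the rotations are symmetries of Klein's quartic and of Bring's curve. Section~\ref{sec:prelim} collects criteria for generation. In Section~\ref{sec:comm} we express rotations and products of twists as commutators. The generating pairs are constructed in Section~\ref{sec:gen}, and the three theorems are deduced in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Mapping classes preserve orientation and fix the boundary pointwise. They are composed from right to left, and $[\phi,\psi]=\phi\psi\phi^{-1}\psi^{-1}$. Curves are simple and closed, and are taken up to isotopy. The right-handed Dehn twists about $a,b,c,\dots$ are written $A,B,C,\dots$. For a subsurface $S$, we also write $\Mod(S)$ for the image of this group in the mapping class group of the ambient surface. A \emph{chain} is a sequence of curves in which consecutive ones meet once and all others are disjoint. We use the commutativity and braid relations and the change of coordinates principle \cite{FM} freely.

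By a \emph{multitwist} we mean a product of twists, with exponents $\pm1$, about distinct disjoint nonseparating curves. It is \emph{balanced} if its exponent sum is zero and the union of its curves is nonseparating. A balanced multitwist is a commutator $[U,\phi]$, where $U$ is its positive part and $\phi$ takes the positive curves to the negative ones.

\begin{theorem}[{\cite{Humphries}, \cite[\S4.4]{FM}}]\label{thm:H}
Let $S\cong\Sigma_h^1$, $h\geq 2$, be a regular neighborhood of a chain $x_1,\dots,x_{2h}$. Let $x_0$ be a curve which meets $x_4$ once, misses the rest of the chain, and bounds a pair of pants with $x_1$ and $x_3$. Then $X_0,\dots,X_{2h}$ generate $\Mod(S)$.
\end{theorem}

We call $(x_1,\dots,x_{2h};x_0)$ a \emph{Humphries system}. The next lemma is a familiar consequence of the version of this theorem with several boundary components.

\begin{lemma}\label{lem:band}
Let $S$ be compact, connected and of genus at least two, and let $S'$ be an oriented surface obtained from it by attaching a band. Let $c$ be a curve which runs once over the band and meets $S$ in a nonseparating arc. Then $\Mod(S)$ and $C$ generate $\Mod(S')$.
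\end{lemma}

\begin{proof}
Let $\beta$ be the cocore of the band, and let $c'$ be any nonseparating curve of $S'$ crossing $\beta$ once. Then the arc $c'\cap S$ does not separate $S$. Indeed, if both ends of $\beta$ are on one boundary circle of $S'$, this arc joins two different boundary circles of $S$. Otherwise the two halves of $\beta$ end on four different boundary circles of $S'$ cut along $c'$, so cutting along them leaves it connected. By change of coordinates, $C'$ is conjugate to $C$ under $\Mod(S)$.

It therefore suffices to generate $\Mod(S')$ by twists about nonseparating curves meeting $\beta$ at most once. If $S'$ has $b$ boundary circles, a generating set is given by a Humphries system in which $x_1$ is replaced by $b$ parallel copies, with a hole between consecutive copies \cite[\S2]{LP}. If $b\geq 2$, an arc across the last copy joins two different boundary circles. If the genus is at least three, an arc across the last curve of the chain is nonseparating and has both ends on one boundary circle. Each of these arcs meets the system in a single point, and a diffeomorphism of $S'$ takes $\beta$ to one of them.
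\end{proof}

Given a subgroup $G$ of $\Mod(\Sigma_g^1)$ and nonseparating curves $a,b$, write
\[
a\sim b \quad\text{if}\quad AB^{-1}\in G \ \text{ and }\ A^{-1}B\in G.
\]
This is a $G$--invariant equivalence relation. In particular, an element of $G$ preserves an equivalence class as soon as it maps one curve of the class into the class. Also, replacing a curve of a multitwist in $G$ by an equivalent curve disjoint from the remaining ones gives an element of $G$. Working with such differences of twists goes back to \cite{Wajnryb, Korkmaz}, and the following computation is the basic step in \cite{BK}.

\begin{lemma}\label{lem:one}
Let $U,V\in G$ be multitwists. Suppose that a curve $a$ of $U$ meets a curve $b$ of $V$ once, and that there are no other intersections between their curves. Then $a\sim b$.
\end{lemma}

\begin{proof}
Passing to inverses if needed, write $U=AU'$ and $V=BV'$. The braid relation gives $W:=(UV)U(UV)^{-1}=BU'$. So $G$ contains $UW^{-1}=AB^{-1}$ and $U^{-1}W=A^{-1}B$.
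\end{proof}

\begin{lemma}\label{lem:class}
Let $g\geq 3$, and suppose that $G$ preserves an equivalence class $\mathcal C$. Let $H$ be generated by $G$ and the twists about the curves of $\mathcal C$. If $H=\Mod(\Sigma_g^1)$, then $G=\Mod(\Sigma_g^1)$.
\end{lemma}

\begin{proof}
For $a,b\in\mathcal C$ we have $A^{\pm1}(b)=A^{\pm1}B^{\mp1}(b)\in\mathcal C$. So $H$ preserves $\mathcal C$, which must then consist of all nonseparating curves. The elements $AB^{-1}$, for $a,b\in\mathcal C$, generate a normal subgroup with cyclic quotient. They lie in $G$, and $\Mod(\Sigma_g^1)$ is perfect.
\end{proof}

We need three more known results. By the Riemann existence theorem, a finite group $Q$ acts on $\Sigma_g$ with \emph{signature} $(\delta;m_1,\dots,m_r)$, that is, with quotient of genus $\delta$ and cone points of orders $m_j$, whenever
\[
2g-2=|Q|\Big(2\delta-2+\sum (1-1/m_j)\Big)
\]
and $Q$ is generated by $\delta$ \emph{handle pairs} $(\alpha_i,\beta_i)$ and \emph{monodromies} $\xi_j$ of orders $m_j$ with $\prod[\alpha_i,\beta_i]\prod\xi_j=1$. The fiber over the $j$th cone point is $Q/\langle\xi_j\rangle$, and $\xi_j$ rotates by $2\pi/m_j$ at the trivial coset. By Nielsen's theorem \cite{Nielsen}, two orientation-preserving periodic maps of $\Sigma_g$ of the same order are conjugate if their nonfree orbits can be matched so that the first return maps have the same rotation angles. Finally, every element of a finite nonabelian simple group is a commutator \cite{LOST}.

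\section{Rotations and multitwists as commutators}\label{sec:comm}

A periodic map of order $k\geq 3$ is a \emph{standard rotation of type $(\gamma,s)$} if its quotient has genus $\gamma$ and its only nonfree orbits are $2s$ fixed points, $s$ with angle $2\pi/k$ and $s$ with angle $-2\pi/k$. Then
\begin{equation}\label{eq:genus}
g=k\gamma+(k-1)(s-1),
\end{equation}
and the order and the type determine the conjugacy class.

We use four models of $\Sigma_g$. Each has a rotation $R$ of odd order $n$, which raises all indices by one modulo $n$, and a chosen fixed point $o$. We take $\Sigma_g^1$ to be the complement of a small disk about $o$. A \emph{lift} of $R$ is a preimage of $R$ under the surjection $\Mod(\Sigma_g^1)\to\Mod(\Sigma_g,o)$; it acts on curves as $R$ does.

Let $\Theta_n$ be the ribbon graph with two vertices $u,v$ joined by edges $e_0,\dots,e_{n-1}$, whose counterclockwise order is $e_0,e_1,e_2,\dots$ at $u$ and $e_0,e_2,e_4,\dots$ at $v$.

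\begin{itemize}
\item[(i)] $g=3$, $n=7$. The thickening of $\Theta_7$ has one boundary circle. Cap it by a disk with center $o$. Put $a_i=e_i\cup e_{i+1}$ and $b_i=e_i\cup e_{i+2}$.

\item[(ii)] $g=4$, $n=5$. Add to $\Theta_5$ a vertex $v'$, joined to $u$ by edges $f_0,\dots,f_4$. The order is $f_0,e_0,f_1,e_1,\dots,f_4,e_4$ at $u$ and $f_4,f_3,\dots,f_0$ at $v'$. Again there is one boundary circle, which we cap by a disk with center $o$. Define $a_i,b_i$ as in (i), and put $c_i=f_i\cup f_{i+1}$.

\item[(iii)] $g\geq 5$, and $n$ is the odd one of $g$ and $g+1$. Let $P$ be a sphere with $n$ equally spaced holes along the equator and, if $g$ is odd, one more hole at the south pole. Then $\Sigma_g$ is the double of $P$, and $o$ is the north pole of one sheet. Let $b_i$ be the boundary of the $i$th hole, and let $c_i$ be the double of the equatorial arc from $b_i$ to $b_{i+1}$. For odd $g$, let $a_i$ be the double of the meridian arc from $b_i$ to the southern hole. For even $g$, let $d_i$ be the double of an arc from $b_i$ to $b_{i+2}$ passing just south of $b_{i+1}$.

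\item[(iv)] $g=2n$, $n\geq 5$. In the model (iii) of genus $n$, make a new hole in $P$ due north of each $b_i$. Call its boundary $b_i'$, and let $a_i'$ be the double of the meridian arc from $b_i$ to $b_i'$.
\end{itemize}

The rotations in (iii) are the ones called $R$ and $S$ in \cite{BK}. They are standard, of type $(1,1)$ for odd $g$ and $(0,2)$ for even $g$. In (iv), which is needed only for Theorem~\ref{thm:outer}, the type is $(2,1)$.

In (i) and (ii), the fixed points are the vertices and $o$. The power $R^j$ which rotates by $2\pi/n$ has $j=1,2,-1$ at $u,v,v'$, respectively. The exponents of all fixed points add up to zero modulo $n$, so they are $\{1,2,4\}$ in (i) and $\{1,2,3,4\}$ in (ii). Now $\PSL(2,7)$ acts on Klein's quartic, of genus three, with signature $(0;2,3,7)$, and $\Sym(5)$ acts on Bring's curve, of genus four, with signature $(0;2,4,5)$. A subgroup of order $7$, respectively $5$, has three, respectively four, fixed points. Its normalizer permutes them transitively, which forces the same exponents for a suitable generator. By Nielsen's theorem, we may assume that
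\begin{equation}\label{eq:simple}
R\in\PSL(2,7)\ \text{ in (i)},\qquad R\in\Alt(5)<\Sym(5)\ \text{ in (ii)}.
\end{equation}

\begin{proposition}\label{prop:lift}
In the models {\rm(i)--(iii)}, there is a commutator in $\Mod(\Sigma_g^1)$ some power of which is a lift of $R$.
\end{proposition}

\begin{proof}
In (i) and (ii), let $Q$ be $\PSL(2,7)$ and $\Sym(5)$. In (iii), let
\[
Q=\langle z,\sigma\mid z^{2n}=\sigma^2=(\sigma z)^2=1\rangle,\qquad \epsilon=n+1-g\in\{1,2\}.
\]
The monodromies $z^n,\sigma,\sigma z^{n-\epsilon},z^\epsilon$ define an action of $Q$ on $\Sigma_g$ with signature $(0;2,2,2,2n/\epsilon)$. Here $z^2$ is a standard rotation of order $n$ with $2\epsilon$ fixed points, so we may assume that $R=z^2$. In all cases $o$ lies over the last cone point.

The orbifold fundamental group $\Gamma$ of $\Sigma_g/Q$ acts by conjugation on its normal subgroup $\pi_1(\Sigma_g,o)$. By the Dehn--Nielsen--Baer theorem, this gives a homomorphism $\Gamma\to\Mod(\Sigma_g,o)$. It takes a suitable loop $\zeta$ around the last cone point to the class of a generator of the stabilizer of $o$ in $Q$.

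The complement of a neighborhood of that cone point is a disk with cone points of orders $(2,3)$, $(2,4)$ or $(2,2,2)$. This is the quotient of a one-holed torus by a rotation of order $m=6$, $4$ or $2$, respectively. The boundary of the one-holed torus is a commutator in its fundamental group, so $\zeta^m$ is a commutator in $\Gamma$. In each case the image of $\zeta^m$ generates $\langle R\rangle$. It remains to lift the two entries of this commutator to $\Mod(\Sigma_g^1)$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:outer}. Call an element of a group \emph{deep} if it is a value of every outer commutator word. This property is invariant under conjugation, and induction on the number of variables gives the following principle:
\begin{itemize}
\item[$(*)$] If every element of a set $Y$ is a commutator of two elements, each of which is deep or lies in $Y$, then all elements of $Y$ are deep.
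\end{itemize}
For instance, all elements of a finite nonabelian simple group are deep. Also, an element $t$ of odd order is deep if a deep element $\rho$ conjugates it to its inverse, because $[t^j,\rho]=t^{2j}$ and we may take $Y=\langle t\rangle$.

\begin{lemma}\label{lem:dihedral}
Let $t$ be a standard rotation of odd order $n$ and type $(\gamma,s)$, and let $\gamma+1=2\delta+f$ with integers $\delta,f\geq 0$. If $s>0$ or $\delta f>0$, then $t$ is inverted by an involution with exactly $2f$ fixed points.
\end{lemma}

\begin{proof}
We let the dihedral group $\langle t_0,\sigma\rangle$ of order $2n$ act with quotient of genus $\delta$, with $2f$ cone points of order two and $s$ cone points of monodromy $t_0$. If $f>0$, choose $2f$ reflections with product $t_0^{-s}$, and let all handle pairs be $(t_0,1)$. If $f=0$, then $\delta\geq1$. Let one handle pair be $(t_0^j,\sigma)$ with $2j\equiv -s \pmod n$, and let the others be trivial. By the hypothesis these elements generate the group. In the resulting action $t_0$ is a standard rotation of type $(\gamma,s)$, and $\sigma$ has one fixed point over each cone point of order two.
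\end{proof}

\begin{proposition}\label{prop:deep}
The rotation $R$ is deep in $\Mod(\Sigma_g)$ in the models {\rm(i)}, {\rm(ii)} and {\rm(iv)}, and also in the model {\rm(iii)} if $g\not\equiv 2\pmod 4$ or $g=6$.
\end{proposition}

\begin{proof}
For (i) and (ii) this follows from \eqref{eq:simple}. Let $g\geq 5$, and define $f\in\{0,1,2,3\}$ by $f\equiv 1-g\pmod 4$. We first show that the involutions with $2f$ fixed points, which form one conjugacy class, are deep.

Write $g-1-3f=4N$. Then $N\geq -1$, and $N\geq 1$ if $f=0$. Choose $\delta\in\{0,1\}$ and $s\geq 0$ with $N=3(\delta-1)+2s$. We claim that $\Alt(4)$ acts on $\Sigma_g$ with quotient of genus $\delta$, with $f$ monodromies of order two and $s$ monodromies in each of the two classes of order three. The genus is right, since $g=12(\delta-1)+3f+8s+1$. Fix $\tau$ of order three. Every element of the Klein four-group $V<\Alt(4)$ has the form $[\tau,\nu]$ with $\nu\in V$, and also the form $\tau'\tau^{-1}$ with $\tau'$ conjugate to $\tau$. If $s=0$, then $\delta=1$ and $f>0$, and a handle pair $(\tau,\nu)$ completes the relation. If $s>0$, take $s-1$ pairs of mutually inverse elements of order three, and complete the relation by a pair $\tau',\tau^{-1}$. These elements generate if $f>0$. If $f=0$, then $\delta=1$ or $s\geq 2$, and we choose the handle pair or the first pair so that they generate. This proves the claim.

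In this action each involution has $2f$ fixed points, and is a commutator of an involution and an element of order three. The elements of order three are standard rotations of type $(\gamma,s)$, where $\gamma+1=2(2\delta-1+s)+f$ by \eqref{eq:genus}. By Lemma~\ref{lem:dihedral}, each such rotation $\tau$ equals $[\tau^{-1},\rho]$ for an involution $\rho$ with $2f$ fixed points. So $(*)$ applies to the union of these two conjugacy classes of $\Mod(\Sigma_g)$.

Next, by Lemma~\ref{lem:dihedral}, one of these deep involutions inverts $R$ in each of the following cases: $g$ is odd, with type $(1,1)$ and $f\in\{0,2\}$; $g\equiv 0\pmod 4$, with type $(0,2)$ and $f=1$; and the model (iv), with type $(2,1)$ and $f=3$. So $R$ is deep in these cases.

Finally, let $g=6$. Here $f=3$, and we have shown that rotations of order three and type $(2,1)$ are deep. The group $\SL(2,3)$ acts on $\Sigma_6$ with signature $(0;4,6,6)$: as monodromies of order six take $-\tau$ and $-(\tau')^{-1}$, where $\tau\neq\tau'$ are conjugate of order three. Its elements of order three have two fixed points, so they are of type $(2,1)$. Each element of order four is a commutator of elements of orders four and three, so it is deep by $(*)$. It has two fixed points, with opposite angles, and its square has $14$ fixed points. On the other hand, the group
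\[
\langle t,r\mid t^7=r^4=1,\ rtr^{-1}=t^{-1}\rangle
\]
acts on $\Sigma_6$ with monodromies $r,t,(rt)^{-1}$. Here $r$ has the fixed point data just described, so it is deep by Nielsen's theorem. It inverts $t$, which is a standard rotation of type $(0,2)$ and hence is conjugate to $R$.
\end{proof}

\begin{proposition}\label{prop:multi}
For $g\geq 4$, a balanced multitwist with fewer than $g$ curves is deep in $\Mod(\Sigma_g)$.
\end{proposition}

\begin{proof}
Let it have $2m$ curves, and put $j=2m+1\leq g$. Extend them to a system $x_0,\dots,x_g$ cutting $\Sigma_g$ into two spheres with $g+1$ holes. Every permutation of this system is induced by a mapping class. Since $\Alt(g+1)$ is nonabelian and simple, every even permutation is induced by a value of any prescribed outer commutator word.

Let $Y$ be the set of products of powers of at most $j$ of the $X_i$, with exponent sum zero. Given $U\in Y$, renumber the curves so that $U=X_1^{n_1}\cdots X_j^{n_j}$, and put
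\[
V=X_0^{N}\prod_{i=1}^{j-1}X_i^{n_1+\dots+n_i},
\]
with $N$ chosen so that $V\in Y$. Then $U=[V,\phi]$ for every $\phi$ inducing the even permutation $(x_1\,x_2\cdots x_j)$. So if all elements of $Y$ are values of an outer commutator word $w_1$, then they are values of every outer commutator word $[w_1,w_2]$. The result follows by induction.
\end{proof}

\section{Generating pairs for the mapping class group}\label{sec:gen}

In each model we choose a balanced multitwist:
\[
F=\begin{cases}
B_0B_3^{-1} & \text{in (i)},\\
C_0B_4^{-1} & \text{in (ii)},\\
D_0C_2C_4^{-1}B_1^{-1} & \text{in (iii), $g$ even},\\
A_1A_2C_2^{-1}B_4^{-1} & \text{in (iii), $g$ odd},\\
A_1A_2C_2^{-1}B_4^{-1}A_1'(B_3')^{-1} & \text{in (iv)}.
\end{cases}
\]
In each case the curves are disjoint and independent in $H_1(\Sigma_g;\Z/2)$, so their union is nonseparating. The choice for odd $g\geq5$ is that of \cite[Theorem 6]{BK}, and our argument in that case is a shortened form of theirs.

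\begin{theorem}\label{thm:pair}
In each model, $\Mod(\Sigma_g^1)$ is generated by $F$ and any lift of $R$.
\end{theorem}

\begin{proof}
Let $G$ be the subgroup they generate. For a multitwist $U$, let $U^{(j)}$ be the result of raising all its indices by $j$. If $U\in G$, then $U^{(j)}\in G$. In each case we find a $G$--invariant class $\mathcal C$, and show that the group $H$ of Lemma~\ref{lem:class} is the whole group.

We first record how the curves in $\Theta_n$ meet, for $n=5,7$. Two curves $e_i\cup e_j$ and $e_k\cup e_l$ with no common edge cross once at each vertex where their edges alternate. If three edges have opposite cyclic orders at $u$ and $v$, their neighborhood is a pair of pants bounded by the three curves they form. If the orders agree, it is a one-holed torus. Any two of the three curves then meet once, and the twists about two of them generate a group containing the third twist. By these rules, the pairs
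\begin{equation}\label{eq:meet}
(a_i,a_j)\ \text{for } j\neq i,i\pm1,\qquad (b_i,b_{i\pm1}),\quad (b_i,b_{i\pm2}),\qquad (a_i,b_{i+1}),\quad (a_i,b_{i-2})
\end{equation}
meet once, and all other pairs among the $a_i$ and $b_j$ are disjoint. The edges $e_0,e_1,e_2$ span a pair of pants bounded by $a_0,a_1,b_0$. The triples $e_0,e_2,e_4$ and $e_0,e_1,e_3$ span one-holed tori.

It follows that if $H$ contains all $B_i$, then it contains all $A_i$. Indeed, the first torus gives the twist about $e_0\cup e_4$, and so all its rotates. For $n=5$ this curve is $a_4$. For $n=7$ one of its rotates is $e_0\cup e_3$, and together with $b_1$ this gives $a_0$ in the second torus.

\smallskip
\noindent\underline{Model (i):} The curves $b_0,b_3$ are disjoint and $F\in G$, so $b_0\sim b_3$. Their class $\mathcal C$ is thus preserved by $R^3$, and hence by $R$. It is preserved by $F$, which fixes $b_0$. So $H$ contains all $B_i$ and all $A_i$. By \eqref{eq:meet},
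\[
(a_1,a_4,a_0,b_1,b_3,b_4;\ b_0)
\]
is a Humphries system, and therefore $H=\Mod(\Sigma_3^1)$.

\smallskip
\noindent\underline{Model (ii):} The $c_i$ are the boundary circles of a planar neighborhood of $f_0\cup\dots\cup f_4$. So they are disjoint, and $c_i$ meets $\Theta_5$ in a single point, which lies on $e_i$. The only intersection between $F$ and $F^{(2)}=C_2B_1^{-1}$ is therefore that of $b_4$ and $b_1$. By Lemma~\ref{lem:one}, $b_4\sim b_1=R^2(b_4)$. So the class $\mathcal C$ of $b_4$ is preserved by $R$, and also by $F$. It contains $c_0$, because $F\in G$. Thus $H$ contains all $A_i$, $B_i$ and $C_i$. By \eqref{eq:meet},
\[
(a_1,a_3,a_0,a_2;\ b_0)
\]
is a Humphries system for the genus two neighborhood of $\Theta_5$. Now apply Lemma~\ref{lem:band} to $c_0,c_1,c_2,c_3$ in turn. The resulting subsurface carries all of $H_1(\Sigma_4^1)$ and has Euler characteristic $-7$, so it is isotopic to $\Sigma_4^1$.

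\smallskip
\noindent\underline{Model (iii), $g$ even:} Here $n\geq 7$. The curve $c_i$ meets $b_i$ and $b_{i+1}$ once, and $d_i$ meets $b_i$ and $b_{i+2}$ once. The only other intersections are between $d_i$ and $d_{i\pm1}$.

Lemma~\ref{lem:one} applied to $F$ and $F^{(2)}=D_2C_4C_6^{-1}B_3^{-1}$ gives $c_2\sim b_3$, so $c_{i-1}\sim b_i$ for all $i$. Hence $F_1=D_0C_2C_4^{-1}C_0^{-1}$ is in $G$. The same lemma applied to $F$ and $F_1^{(-3)}=D_{-3}C_{-1}C_1^{-1}C_{-3}^{-1}$ gives $b_1\sim c_1$. So all $b_i$ and $c_i$ lie in one class $\mathcal C$, which is preserved by $R$, and by $F$ since $F(b_1)=b_1$. Then $H$ contains all $B_i$ and $C_i$, and hence $D_0$. These include the twists of the Humphries system $(c_0,b_1,c_1,b_2,\dots,c_{g-1},b_g;\ d_0)$.

\smallskip
\noindent\underline{Model (iii), $g$ odd, and model (iv):} The only intersections are single points between $b_i$ and each of $a_i,c_{i-1},c_i,a_i'$, and between $a_i'$ and $b_i'$. Put $U=1$ in (iii) and $U=A_1'(B_3')^{-1}$ in (iv). As $n\geq 5$ is odd, $U$ contributes no intersections in the three comparisons below.

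Lemma~\ref{lem:one} applied to $F$ and $F^{(1)}$ gives $b_4\sim c_3$, so $b_i\sim c_{i-1}$ for all $i$. Hence $F_1=A_1A_2B_3^{-1}B_4^{-1}U$ is in $G$. Comparing $F_1$ with $F_1^{(1)}$ gives $b_3\sim a_3$, so $b_i\sim a_i$ for all $i$. Hence $G$ contains
\[
F_2=A_1A_2A_3^{-1}B_4^{-1}U\quad\text{and}\quad F_3=C_0A_2A_3^{-1}A_4^{-1}U.
\]
Comparing $F_2$ with $F_3^{(4)}$ gives $b_4\sim c_4$. So all $a_i,b_i,c_i$ lie in one class $\mathcal C$, which is preserved by $R$ and $F$. The Humphries system $(a_1,b_1,c_1,b_2,\dots,c_{n-1},b_n;\ a_2)$ now finishes the proof in (iii).

In (iv) we also get $U\in H$. Lemma~\ref{lem:one}, applied to $U$ and $B_1$ in the group $H$, shows that $A_1'\in H$. So $H$ contains all $A_i'$ and $B_i'$. Add the curves $a_1',b_1',\dots,a_n',b_n'$ to the chain above one at a time. Each meets the union of the preceding curves in one point, so Lemma~\ref{lem:band} applies at each step. The final neighborhood carries all of $H_1(\Sigma_g^1)$ and has Euler characteristic $1-2g$, so it is isotopic to $\Sigma_g^1$.
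\end{proof}

For Theorem~\ref{thm:words} we need rotations whose order stays fixed as the genus grows. Standard rotations were used for this purpose by Lanier \cite{Lanier}. The way we isolate a commutator below, by spacing out supports, is borrowed from the embedding theorem of Neumann and Neumann \cite{NN}.

\begin{theorem}\label{thm:wedge}
Let $R$ be a standard rotation of $\Sigma_g$ of order $k\geq 14$ and type $(\gamma,s)$, with $\gamma\geq 2$ and $s\geq 1$. Then $\Mod(\Sigma_g)$ is generated by $R$ and one conjugate of $R$. In particular, it is generated by two conjugate elements of order $k$ whenever $g\geq k^2-k+2$.
\end{theorem}

\begin{proof}
Cut a closed surface of genus $\gamma$ along $s$ disjoint arcs. Each of the $s$ boundary circles so obtained consists of a left arc and a right arc. Take copies $V_i$, $i\in\Z/k$, of the cut surface, and glue the right arcs of $V_i$ to the corresponding left arcs of $V_{i+1}$. The shift $V_i\to V_{i+1}$ is a standard rotation of type $(\gamma,s)$, so we may assume that it is $R$.

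Cut $V_1$ along $s-1$ disjoint arcs joining consecutive right arcs, to get a connected surface $V_1'$ of genus $\gamma$. Then $S=V_0\cup V_1'$ has one boundary circle and genus $2\gamma+s-1\geq 4$. So $\Mod(S)$ is perfect, and by Wajnryb's theorem \cite{Wajnryb} it is generated by two elements $\alpha,\beta$. The elements $\alpha_i=R^i\alpha R^{-i}$ and $\beta_i=R^i\beta R^{-i}$ are supported in $V_i\cup V_{i+1}$. Since $k\geq14$, these subsurfaces have disjoint interiors for $i=0,2,\dots,12$.

Let $\phi=\alpha_0\beta_4$ and $G=\langle R,\phi R\phi^{-1}\rangle$. Then $G$ contains
\[
W=[\phi,R^2]=\alpha_0\alpha_2^{-1}\beta_4\beta_6^{-1}
\quad\text{and}\quad
W'=R^6WR^{-6}=\alpha_6\alpha_8^{-1}\beta_{10}\beta_{12}^{-1},
\]
and so it contains $[W,W']=[\beta_6^{-1},\alpha_6]$. On $K=\langle\alpha_6,\beta_6\rangle$, conjugation by $W$ and by $W'$ agrees with conjugation by $\beta_6^{-1}$ and by $\alpha_6$. Hence $G\cap K$ is normal in $K$ with abelian quotient. As $K$ is perfect, $K\subset G$. Conjugating by powers of $R$, we see that $G$ contains $\Mod(S)$ and every $\Mod(V_i)$.

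Lemma~\ref{lem:band} has the following consequence. Let $S_0\subset S_1$ be connected subsurfaces of genus at least two, and let $S_2$ be obtained from $S_0$ by attaching bands outside $S_1$. Then $\Mod(S_1)$ and $\Mod(S_2)$ generate $\Mod(S_1\cup S_2)$, because the core of each successive band can be closed up by a nonseparating arc in the part of $S_2$ built so far.

Taking $(S_0,S_1,S_2)=(V_1',S,V_1)$, we get $\Mod(V_0\cup V_1)\subset G$, and hence $\Mod(V_j\cup V_{j+1})\subset G$ for all $j$. Now take
\[
(S_0,S_1,S_2)=(V_j,\ V_0\cup\dots\cup V_j,\ V_j\cup V_{j+1}),\qquad j=1,\dots,k-2,
\]
leaving the $s$ arcs between $V_{k-1}$ and $V_0$ unglued. This shows that $G$ contains the image of the mapping class group of $\Sigma_g$ minus $s$ disks, which is all of $\Mod(\Sigma_g)$.

The last assertion follows from \eqref{eq:genus}, since every integer $g-2k\geq (k-1)(k-2)$ is a nonnegative integral combination of $k$ and $k-1$.
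\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the model (i) for $g=3$, (ii) for $g=4$, and (iii) for $g\geq 5$. By Theorem~\ref{thm:pair}, the commutator of Proposition~\ref{prop:lift} and the multitwist $F$ generate $\Mod(\Sigma_g^1)$. Being balanced, $F$ is a commutator too. Their images are commutators generating the quotient $\Mod(\Sigma_g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}] There are two cases.

\smallskip
\noindent\underline{$g=3$:} In the model (i), the elements $R$ and $B_0RB_0^{-1}$ are deep by Proposition~\ref{prop:deep}. The group they generate contains $[B_0,R^3]=F$, so it is $\Mod(\Sigma_3)$ by Theorem~\ref{thm:pair}.

\smallskip
\noindent\underline{$g\geq 4$:} Use the model (ii) if $g=4$, the model (iv) if $g\geq 10$ and $g\equiv 2\pmod 4$, and the model (iii) otherwise. The elements $R$ and $F$ generate by Theorem~\ref{thm:pair}. In each case $F$ has fewer than $g$ curves, so both are deep by Propositions~\ref{prop:deep} and~\ref{prop:multi}.
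\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Embed the free group on the variables of $w$ in $\SL(2,\Z)$ as a Schottky group, so that all its nontrivial elements are hyperbolic. Let $M$ be the image of $w$. Choose a prime $p\geq5$ dividing none of the nonzero integers $\operatorname{tr}(M^j)^2-4$ for $1\leq j\leq 13$. The image $\mu$ of $M$ in $Q=\PSL(2,p)$ is a value of $w$ whose order $k$ is at least $14$ and is prime to $p$.

Recall that the maximal cyclic subgroups of $Q$ have the pairwise coprime orders $p$, $(p-1)/2$ and $(p+1)/2$, and that distinct ones intersect trivially. Those of order $(p\pm1)/2$ have dihedral normalizers of twice their order \cite[II.8]{Huppert}. Label the three orders $m_1,m_2,m_3$, and choose elements $\xi_i$ of order $m_i$, in such a way that $\mu\in T=\langle\xi_1\rangle$. Then $m_1\neq p$ and $|Q|=2m_1m_2m_3$.

For any $\delta\geq 3$ and $n_1,n_2,n_3\geq 1$, the group $Q$ acts on a closed surface with quotient of genus $\delta$ and with $n_i$ cone points of monodromy $\xi_i$. Indeed, one handle pair completes the relation, since every element of $Q$ is a commutator, and two handle pairs of the form $(\alpha,1)$ ensure generation. The genus of this surface is
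\[
g=1+|Q|(\delta-1)+n_1\kappa_1+n_2\kappa_2+n_3\kappa_3,\qquad
\kappa_i=(m_i-1)\prod_{j\neq i}m_j .
\]
One of the $m_i$ is even, so every prime divisor of $|Q|$ divides some $m_i$. It then does not divide $\kappa_i$. Hence the $n_i$ can be chosen to give any residue of $g$ modulo $|Q|$. Varying $\delta$, we obtain every $g$ beyond some bound $g_w$. (This is an instance of Kulkarni's theorem on the genera of finite group actions \cite{Kulkarni}.)

In such an action all nontrivial point stabilizers are maximal cyclic subgroups. So a nontrivial element of $T$ fixes exactly the points with stabilizer $T$. There are two of these over each of the $n_1$ cone points of order $m_1$. The dihedral normalizer interchanges the two, so $\xi_1$ rotates by $2\pi/m_1$ at one and by $-2\pi/m_1$ at the other. Therefore $R=\xi_1^{m_1/k}$ is a standard rotation of order $k$ and type $(\gamma,n_1)$, with $\gamma\geq\delta$. By Theorem~\ref{thm:wedge}, $R$ and some conjugate $\phi R\phi^{-1}$ generate $\Mod(\Sigma_g)$. Since $\langle R\rangle=\langle\mu\rangle$, so do the two values $\mu$ and $\phi\mu\phi^{-1}$ of $w$.
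\end{proof}

\end{document}
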